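# Sharp lifetime of defect localization in ultracold-atom gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tilted optical superlattices realize a U(1) gauge theory on tens of sites, but their initial states contain misplaced atoms. Halimeh *et al.* [arXiv:2005.10249] found numerically that the resulting gauge violation stays localized or spreads only mildly. Here we determine how long this robustness lasts. For tunneling $J$, staggering $\delta$ and tilt $\Delta$, we prove that defects stay in place and the Gauss-law charges are conserved up to times of order $\delta^2\Delta/J^4$, apart from logarithmic factors. Only two resonant three-defect clusters are exempt from the pinning. The bound holds for every system size, without an occupation cutoff, at finite defect density, and for ramps across Coleman's phase transition. We also prove that this time scale is optimal. Beyond it, a single gauge impurity in the symmetry-broken vacuum performs an exactly solvable ballistic walk and reverses the electric field in its wake. A weak topological $\theta$-term confines it again.

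## I. Introduction

In an analog simulator of a gauge theory, Gauss's law holds only as well as the hardware enforces it. A leading platform is the tilted, staggered Bose–Hubbard model (BHM), which realizes the spin-1/2 U(1) quantum link model (QLM) at second order in the tunneling [1,2]. Halimeh, Ott, McCulloch, Yang and Hauke [3] asked whether preparation errors spoil this realization. They simulated a ramp on 32 sites with one or two defects and at most three atoms per site. Matter defects remained localized, while a gauge impurity affected a few neighboring constraints.

Later theory has not settled what happens in larger systems or at longer times. Volume-independent guarantees exist for penalties quadratic in the Gauss-law generators [4], but the superlattice provides a linear one. For linear penalties, the guarantees of Refs. [4,5] require a strength that grows with system size. Protection by a tilt is supported by numerics and a Magnus expansion [6]. Defect motion has recently been analyzed, perturbatively and numerically, in a Floquet-engineered QLM [7]. General prethermalization theorems [8,9] assume bounded interactions and conserve only extensive charges. Combined with a Lieb–Robinson bound, a fourth-order remainder gives a local error of order $J^4t(1+J^2t)$ at fixed $\delta$ and $\Delta$, which is small only for $t\ll J^{-3}$.

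Here, we reach $t\sim J^{-4}$, up to logarithms, for the untruncated model, and we show that this exponent cannot be improved. To our knowledge, this is the first size-independent bound on defects in the linearly tilted simulator.

The proof uses the "fully extended states" that label the sectors of dipole-conserving bosons [10]. These belong to the theory of Hilbert-space fragmentation and statistically localized integrals of motion [11], where gauge symmetries valid only in certain fragments have also been noted [12]. Our new step is to show that this label encodes Gauss's law and is locally stable under the full quantum dynamics, with no light-cone factor.

Section II introduces the model and Sec. III the initial states. Section IV states and discusses the two theorems. Section V draws experimental consequences, and Sec. VI concludes. The proofs are in Appendices A–E.

## II. Model and ramp protocol

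On an open chain of arbitrary finite length, the BHM of Ref. [3] is, up to a constant,

$$H=H_0+JT,\qquad H_0=UD+\delta N_{\rm m}+\Delta P,\qquad T=-\sum_j(b_j^\dagger b_{j+1}+{\rm H.c.}),\tag{1}$$

where $D=\sum_jn_j(n_j-1)/2$, $N_{\rm m}=\sum_{j\,\rm even}n_j$ and $P=\sum_jjn_j$.

Even sites are matter sites, with *legal* occupations 0 and 1. Odd sites are gauge sites, whose legal occupations 0 and 2 encode the two field orientations. Up to a sign, the Gauss-law generator at a matter site is

$$G_j=n_j+\tfrac12(n_{j-1}+n_{j+1})-1 .$$

Gauss's law holds at $j$ when these three sites read $010$, $200$ or $002$. The gauge-invariant process $101\leftrightarrow020$ has strength $\tilde t\approx8\sqrt2J^2/U$, and the fermion mass is $m=\delta-U/2$.

We choose the energy unit so that $1\le\delta\le2$, and write $J=\lambda\kappa$ with $0<\lambda<1$ and $|\kappa|\le1$. In a *ramp*, $\kappa$, $U$ and $\delta$ are $C^2$ functions of $s=\lambda^2t$ whose first two derivatives are bounded by a constant $K$. The tilt is static, and

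$$1.7\,\delta\le U\le2.6\,\delta,\qquad0<\Delta\le0.1 .\tag{2}$$

This window contains the values of $U$, $\delta$ and $\Delta$ used in Ref. [3]. The profiles may depend on $\lambda$, so the system may cross the critical point or stay there. Constant profiles describe sudden quenches.

## III. Initial states and main defects

The ideal initial state has one atom on each matter site and none on the gauge sites. As in Ref. [3], a matter site may instead hold a hole (MH, $n_j=0$) or an impurity (MI, $n_j=2$), and a gauge site may hold an impurity (GI, $n_j=1$).

We allow any Fock state $n^0$ with such defects, provided its density stays below one. That is, for some $\rho<1$ and $B\ge1$,

$$\sum_{j\in Y}n_j^0\le\rho|Y|+B\quad\text{for all intervals }Y.\tag{3}$$

To describe the reach of a cluster of defects, extend a configuration $n$ by zeros to $\mathbb Z$. A site with at least two atoms may *fire*, sending one atom to each neighbor. Every sequence of firings terminates. Neither the final configuration nor the number of times each site fires depends on the order [13]. We denote the final configuration by $\sigma(n)\in\{0,1\}^{\mathbb Z}$. It is the fully extended state of Ref. [10] on the infinite line.

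A matter site $j$ is *clean* if $\sigma(n^0)$ satisfies

$$\sigma_j=1,\qquad\sigma_{j\pm1}=\sigma_{j\pm3}=0.\tag{4}$$

Without defects, all matter sites are clean. If the defects are at least three sites apart, only the MI sites fire, once each. Every matter site at distance five or more from all defects is then clean.

## IV. Results and discussion

### A. Localization of defects and gauge violation

Let $j_1\le j_2$ be clean matter sites and put $I=[j_1-1,j_2+1]$. We call a configuration *intact* on $I$ if:

- every defective site of $I$ has its initial occupation;
- every other site of $I$ has a legal occupation;
- every $G_j$ with $j_1\le j\le j_2$ has its initial value.

Let $\varepsilon_I(t)$ be the probability that a measurement of the occupations at time $t$ gives a configuration that is not intact on $I$.

**Theorem 1.** *Let $n^0$ obey Eq. (3), and suppose that no three consecutive sites of $I$ initially read $121$ or $212$. For every chain length, every ramp and every $t\ge0$,*

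$$\varepsilon_I(t)\le C\,(B+|I|)^2\Big(B+\ln\frac1\lambda\Big)^8\Big(\lambda+\frac{\lambda^2}{\Delta}+\frac{\lambda^4t}{\Delta}\Big)^2,\tag{5}$$

*where $C$ depends only on $\rho$ and $K$. Condition (3) is needed only for intervals that come within distance $\lceil\lambda^{-8}\rceil$ of $I$.*

Thus, up to logarithms, the defects are pinned for $t\ll\Delta/\tilde t^{\,2}$ whenever $J\ll\delta$ and $\tilde t\ll\Delta$.

For $j_1=j_2$, the condition on triples holds automatically, and $2\varepsilon_I$ bounds the site-resolved violation of Ref. [3]. The clusters $121$ and $212$ are excluded from the pinning statement because they have second-order resonances of their own. Even they cannot spoil Gauss's law at a clean site on this time scale.

Random defects are covered as well. Suppose the initial occupations are independent, with a fixed mean density below $\rho$. By Hoeffding's inequality, an interval $Y$ violates Eq. (3) with probability at most $e^{-c(|Y|+B-1)}$. For $|I|\le1/\lambda$, a union bound then shows that $B=O(\ln(1/\lambda))$ suffices with probability at least $1-\lambda^2$.

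The mechanism is as follows. Every resonant second-order process is a firing or its inverse, so it conserves $\sigma$ however complicated the gauge dynamics is. Any other hop moves a single atom of $\sigma$. It can do so at a distance only across an almost completely filled interval, and below unit density such intervals have exponentially small amplitude. Errors made elsewhere in the light cone therefore do not accumulate in $I$.

### B. Transport dynamics of a gauge impurity

Take the chain $0,\dots,8N-2$ with a single GI at $j_0=4N-1$. At fixed $\delta$ and $\Delta$, apply the following ramp with smooth profiles.

1. Over a time $T_0\lambda^{-2}$, sweep $m$ from $-\lambda^2$ to $\lambda^2$, with $\kappa=0$ at both ends and $\kappa>0$ in between. Here $\kappa$ and $m/\lambda^2$ are fixed functions of $\lambda^2t/T_0$.
2. With $J=0$, move $U$ to its final value.
3. Raise $J$ to $\lambda$ over a time $\lambda^{-2}$, and hold it for a time $\tau\lambda^{-4}$.

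We require the final parameters to satisfy

$$r_1U+r_2\delta+r_3\Delta\ne0\quad\text{for all }0\ne r\in\mathbb Z^3\text{ with }|r_2|,|r_3|\le4 .\tag{6}$$

This excludes only finitely many $U$ in the window (2).

The relevant states $|x\rangle$ have empty matter sites and the following occupations of the gauge sites around $j_0$:

$$\begin{aligned}
|{-1}\rangle&=\cdots0\;2\;\mathbf1\;0\;2\;2\;0\;2\;0\cdots\\
|0\rangle&=\cdots0\;2\;0\;2\;\mathbf1\;2\;0\;2\;0\cdots\\
|1\rangle&=\cdots0\;2\;0\;2\;2\;0\;\mathbf1\;2\;0\cdots\\
|2\rangle&=\cdots0\;2\;0\;2\;2\;0\;2\;0\;\mathbf1\cdots
\end{aligned}$$

In $|x\rangle$ the impurity sits at $j_0+4x$, and the field is reversed on all links strictly between that site and $j_0$.

Let $h$ be the tridiagonal matrix on $\ell^2(\mathbb Z)$ with hopping $w_+$ on the bonds to the right of $0$ and $w_-$ on those to the left, where

$$w_\pm=\mp\frac{U}{\Delta\,(U\mp2\Delta)(\delta\mp\Delta)(U-\delta\mp\Delta)} .\tag{7}$$

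Its diagonal entries for $x<0$, $x=0$ and $x>0$ are the constants $V_-$, $V_0$ and $V_+$ of Eq. (E3).

**Theorem 2.**

*(a) In the limits $\lambda\to0$, $T_0\to\infty$, $N\to\infty$, taken in this order, the probability of finding $|x\rangle$ tends to $|\langle x|e^{-ih\tau}|0\rangle|^2$.*

*(b) As $\tau\to\infty$, the velocity $x/\tau$ converges in distribution. The limit consists of a possible atom at zero and a density that is positive almost everywhere on $(-2|w_-|,2|w_+|)$.*

*(c) Fix the final ratio $m/\Delta$ strictly between $32/(3\sqrt5)$ and $32/\sqrt5$. For sufficiently small $\Delta/\delta$ there is no atom at zero, so the impurity escapes with probability one.*

At small $\tau$, the impurity has left $j_0$ with probability $(w_+^2+w_-^2)\tau^2+O(\tau^4)$. This is of order $(\lambda^4t/\Delta)^2$. The time-dependent term of Eq. (5) is therefore attained in its dependence on $J$, $\Delta$ and $t$, up to the logarithm.

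At long times the disturbance is not contained. For $\Delta,|m|\ll\delta$, its front advances by approximately $8J^4/(\delta^2\Delta)\approx\tilde t^{\,2}/(4\Delta)$ sites per unit time. The tilt cannot stop it, because each step conserves $P$.

In Ref. [3], an impurity on site 17 produced violations at the constraints 12, 14, 20 and 22. These are exactly the constraints next to the impurity in $|\pm1\rangle$. The agreement is only suggestive, since those simulations lie outside the asymptotic regime.

Matter defects can also move on this time scale. If step 3 alone is applied to an MH at $j$ and an MI at $j+2$, the pair travels $2x$ sites with limiting probability $\mathcal J_x(2w\tau)^2$. Here $\mathcal J_x$ is a Bessel function and $w$ is $w_-$ with $\delta\to-\delta$. This is the superlattice analog of the dipole walks known in tilted Mott insulators [14].

## V. Proposal for future experiments

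Counting violated constraints can greatly underestimate the damage done by an impurity. For $x\neq0$, the state $|x\rangle$ violates only three constraints, yet $2|x|-1$ of its links carry a reversed field. A certification protocol should therefore also record the positions of singly occupied gauge sites.

The walk can be stopped with the period-four potential that implements a topological $\theta$-angle [15]. During the hold, add the term

$$\lambda^4\chi\sum_{j\equiv j_0\ ({\rm mod}\ 4)}n_j .$$

The sum equals $1+2|x|$ in $|x\rangle$. Theorem 2(a) then holds with $h$ replaced by $h+2\chi|x|$, and conservation of this effective energy gives

$$\langle|x|\rangle\le\frac{\|h-V_0\|}{2|\chi|}\qquad\text{for all }\tau .\tag{8}$$

A potential of order $J^4$, far weaker than the gauge coupling, thus confines the impurity.

## VI. Conclusions

We have proved that the robustness observed in Ref. [3] persists at any system size and at finite defect density up to times of order $\delta^2\Delta/J^4$, apart from logarithms. We have also shown that it ends on this time scale, when a gauge impurity begins to move ballistically.

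The results are asymptotic. We have not evaluated the constant in Eq. (5), and the bound is not informative when $\tilde t\sim\Delta$, as happens during part of the ramp of Ref. [1]. Theorem 2 takes $\lambda\to0$ before $N\to\infty$. Whether an isolated matter hole or a defect-free chain survives parametrically longer is not decided here.

## Appendix A: Properties of the stabilized configuration

In Appendices A–D, constants $C$ and $c$ depend only on $\rho$ and $K$. A *hop* moves one atom across one bond.

Independence of the firing order has three consequences. A firing leaves $\sigma$ unchanged. One may stabilize before adding an atom. Removing atoms cannot increase the number of firings at any site.

If $a+1,\dots,b-1$ is a maximal run of sites that fire while $n$ is stabilized, we call $[a,b]$ a *block*.

**Lemma 1.**

*(a) Blocks are disjoint, and $\sigma(n)=n$ outside them. In each block, $\sigma(n)$ has as many atoms as $n$ and at most one empty site.*

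*(b) If $\sigma(n)$ satisfies Eq. (4), then $n$ obeys Gauss's law at $j$.*

*(c) Under Eq. (3), the blocks of $n^0$ have length at most $(B+1)/(1-\rho)$. Moreover, $\sigma(n^0)$ obeys Eq. (3) with $B$ replaced by $B_0=B+2(B+1)/(1-\rho)$.*

*Proof.* (a) The site $a$ never fires, receives an atom from $a+1$, and ends with at most one. So it starts empty, $a+1$ fires exactly once, and $a-1$ does not fire. The same holds at $b$. Hence blocks are disjoint and exchange no atoms with the outside.

For each of the $b-a$ bonds in a block, consider the last atom sent across it. The receiving site never fires afterwards and so keeps this atom. The $b-a+1$ sites therefore end with at least $b-a$ atoms.

(b) If no block meets $\{j-1,j,j+1\}$, these sites read $010$. Otherwise a block contains $j-1$ or $j+1$, say $j-1$. It cannot contain the further empty sites $j-3$ and $j+1$. So it equals $[j-2,j]$, where $n$ reads $020$. A block containing $j+1$ would have to be $[j,j+2]$, which disjointness forbids. Thus $n_{j+1}=0$.

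(c) A block of length $l$ holds at least $l-1$ atoms, so $l-1\le\rho l+B$. For the second claim, enlarge $Y$ by the at most two blocks that it cuts and apply (a). ∎

**Lemma 2.** *If $n'$ arises from $n$ by one hop, then $\sigma(n')$ arises from $\sigma(n)$ by one hop. Some interval containing the bonds of both hops has exactly one empty site in $\sigma(n)$.*

*Proof.* Let the first hop cross the bond $(x,x+1)$. Remove the hopping atom and stabilize. Let $a\le x$ and $b\ge x+1$ be the nearest empty sites.

We use the familiar rule of the one-dimensional sandpile: adding an atom at $z\in[a,b]$ and stabilizing fills $[a,b]$ except for the site $a+b-z$, and changes nothing outside. This is clear for $z=a$, for $z=b$, and for $b-a=2$. Otherwise, fire each interior site once, starting at $z$ and moving outward. This moves the two vacancies to $a+1$ and $b-1$ and leaves the added atom at $z$, so the rule follows by induction.

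Taking $z=x$ and $z=x+1$ proves the lemma. ∎

## Appendix B: Derivation of the effective Hamiltonian

In this appendix and the next, the occupations are restricted to $n_j\le M$.

A *term of size* $p\ge1$ is an operator $X|n\rangle=f(n)|n+v\rangle$, together with an interval $I_X$ of at most $p+1$ sites. We require that $f$ depend only on the occupations in $I_X$. Whenever $f(n)\ne0$, the configuration $n+v$ must be reachable from $n$ by at most $p$ hops within $I_X$. Terms with disjoint intervals commute. The product of overlapping terms is a term, and the sizes add.

For a sum of terms $A$ we use a norm of the type introduced in Ref. [8],

$$\|A\|_\nu=\max_x\sum_{X:\,x\in I_X}e^{\nu p_X}\|X\| .$$

Summing over overlapping pairs and using $(p+1)e^{-\zeta p}\le1/\zeta$ gives $\|[A,A']\|_{\nu-\zeta}\le C\zeta^{-1}\|A\|_\nu\|A'\|_\nu$. Iterating with $\zeta=1/q$ yields

$$\|{\rm ad}_A^qA'\|_{\nu-1}\le q!\,(C\|A\|_\nu)^q\|A'\|_\nu .\tag{B1}$$

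**Lemma 3.** *Let $\alpha=M\lambda$ and $\beta=\alpha^2/\Delta\le c$. There are anti-Hermitian operators $S(t)$ and $\tilde S(t)$ such that $e^{\tilde S}e^S\psi(t)$ evolves under $H_0+\lambda^2Z+R$, where*

$$\|S\|_2\le C\alpha,\qquad\|\tilde S\|_2\le C\beta,\qquad\|R\|_2\le C\alpha^2\beta .$$

*The operator $Z$ is Hermitian. Its only off-diagonal elements are the three-site moves*

$$(a,b,c)\leftrightarrow(a-1,b+2,c-1),\qquad a+c=\begin{cases}2b+2,&\text{gauge center},\\2b+4,&\text{matter center}.\end{cases}\tag{B2}$$

*Proof.* A transition that changes $(D,N_{\rm m},P)$ by $(r_1,r_2,r_3)$ changes $H_0$ by $\omega=r_1U+r_2\delta+r_3\Delta$. Connected products of at most three hops fall into the following cases.

- For one or three hops, $r_2,r_3\in\{\pm1,\pm3\}$. By Eq. (2), $|r_2\delta+r_3\Delta|/\delta$ lies in $[0.7,1.3]\cup[2.7,3.3]$, so $|\omega|\ge0.1$.
- Two hops on the same bond are either diagonal or have even $r_1$ and $|r_2|=|r_3|=2$. In the second case $\omega/2$ is of the previous type.
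- Two parallel hops on adjacent bonds have $\omega=r_1U\pm2\Delta$. Here $|\omega|\ge1$ unless $r_1=0$.
- Two opposite hops on adjacent bonds have $r_2=\pm2$ and $r_3=0$. Here $|\omega|\ge1$ unless $r_1=-r_2/2$. The forward move in Eq. (B2) has $r_1=2b+3-a-c$, so the exceptions are exactly the moves (B2).

If $X$ has coefficient $f$, the term $X^\sharp$ with coefficient $f/\omega$ solves $[X^\sharp,H_0]+X=0$. When $|\omega|\ge0.1$ we have $|r_1|\le C|\omega|$. Hence $1/\omega$ and its first two $s$-derivatives are bounded independently of $M$.

Put $S=\lambda S_1+\lambda^2S_2+\lambda^3S_3$, and let a prime denote $d/ds$. The state $e^S\psi$ evolves under

$$\sum_{q\ge0}\frac{{\rm ad}_S^qH}{q!}+i\lambda^2\sum_{q\ge0}\frac{{\rm ad}_S^qS'}{(q+1)!}.\tag{B3}$$

Choose $S_1=(\kappa T)^\sharp$. The second order is then $[S_2,H_0]+\frac12[S_1,\kappa T]$. Choose $S_2$ to cancel all of it except $Z+Z_\Delta$. Here $Z$ collects the diagonal part and the moves (B2), and $Z_\Delta$ collects the parallel hops with $\omega=\pm2\Delta$.

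The third order consists of $[S_3,H_0]$, $iS_1'$ and connected products of three hops. All its transitions are of the first type above, so $S_3$ can cancel it completely.

The operators $S_p$, $S_p'$ and $[S_p,H_0]$ have $\|\cdot\|_4\le CM^p$. By Eq. (B1), the orders four and higher in Eq. (B3) sum to an operator with $\|\cdot\|_3\le C\alpha^4$.

Finally, take $\tilde S=\lambda^2Z_\Delta^\sharp$. Since $\Delta$ is static, both $\tilde S$ and $\tilde S'$ have $\|\cdot\|_3\le C\beta$. Transforming once more cancels $\lambda^2Z_\Delta$. By Eq. (B1), the remainder has $\|R\|_2\le C(\alpha^4+\alpha^2\beta+\lambda^2\beta)\le C\alpha^2\beta$. ∎

## Appendix C: Proof of Theorem 1 with a cutoff

Set $\Lambda=B+\ln(1/\lambda)$ and $\eta=\lambda+\lambda^2/\Delta+\lambda^4t/\Delta$. Let $M=\lceil C_0\Lambda\rceil$, with $C_0$ fixed below. We may assume that $(B+|I|)\Lambda^4\eta$ is smaller than any given constant, since otherwise Eq. (5) is trivial. In particular, $\lambda$ is small, $t\le\lambda^{-4}$, and $B,|I|,M\le1/\lambda$.

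By Lemma 3,

$$\psi(t)=e^{-S(t)}e^{-\tilde S(t)}\,\mathcal U(t)\,e^{\tilde S(0)}e^{S(0)}|n^0\rangle,$$

where $\mathcal U$ is generated by $H_0+\lambda^2Z+R$. Regard each of the four exponentials as an evolution of unit duration. Then $\psi(t)$ is the end point of an evolution $\phi(u)$ that starts at $|n^0\rangle$ and has generator $H_{\rm res}(u)+W(u)$. Here $H_{\rm res}$ is either zero or $H_0+\lambda^2Z$, and $g=\|W\|_2$ satisfies

$$\Gamma:=\int g\,du\le C(\alpha+\beta+\alpha^2\beta t)\le CM^4\eta .$$

The moves (B2) are firings or their inverses, so $H_{\rm res}$ conserves $\sigma$.

Let $Q$ be a set of configurations that is invariant under $H_{\rm res}$ and does not contain $n^0$. Duhamel's formula gives

$$\|\mathbb 1_Q\phi(u)\|\le\int_0^u\sum_{X\text{ in }W}\|X\|\,\big\|\mathbb 1(n\notin Q,\ Xn\in Q)\,\phi\big\|\,du',\tag{C1}$$

where $Xn\in Q$ means that $f(n)\ne0$ and $n+v\in Q$.

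**Displacements.** Define

$$d_j(n)=\sum_{i\le j}[\sigma_i(n)-\sigma_i(n^0)],\qquad A_k(u)=\max_j\|\mathbb 1(|d_j|\ge k)\phi(u)\| .$$

Let $\mu(u)=2-C_1B\int_0^ug$, with $C_1$ fixed below. Our smallness assumption ensures $1\le\mu\le2$. We claim that

$$A_k(u)\le e^{-\mu(u)k}\quad\text{for all real }k.\tag{C2}$$

The claim is trivial for $k\le0$, so it suffices to treat positive integers. Only finitely many of these matter, and for them $A_k(0)=0$. Suppose that Eq. (C2) holds up to $u$, and take $Q=\{|d_j|\ge k\}$.

Let $X$ have size $p$, let $x$ be the site of $I_X$ nearest to $j$, and put $r=|x-j|$. Suppose that $n\notin Q$ and $Xn\in Q$. By Lemma 2, each hop changes $d_j$ by at most one, so

$$|d_j(n)|\ge k-p .$$

Moreover, one of the hops does change $d_j$. By Lemma 2, the stabilized configuration just before that hop has at most one vacancy between $j$ and $x$. Hence $\sigma(n)$ has at least $r-p$ atoms on the $r$ sites that determine $d_x-d_j$. By Lemma 1(c), $\sigma(n^0)$ has at most $\rho r+B_0$ atoms there. Since $|d_j(n)|<k$,

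$$|d_x(n)|\ge(1-\rho)r-B_0-k-p .$$

Apply Eq. (C2) to the stronger of these two conditions. The resulting factor $e^{\mu p}$ is absorbed by $\|W\|_2$. The integrand of Eq. (C1) is therefore at most

$$g\,e^{-\mu k}\sum_xe^{-[(1-\rho)|x-j|-B_0-2k]_+}\le C_1Bk\,g\,e^{-\mu k}=\frac{d}{du}e^{-\mu k},\tag{C3}$$

where $[y]_+=\max(y,0)$ and $C_1$ depends only on $\rho$. Integration gives $A_k(u)\le e^{-\mu(u)k}-e^{-2k}$. This is strictly better than Eq. (C2), so the claim follows by continuity.

**Large occupations.** If $n_j\ge M$, then by Lemma 1(a) the site $j$ lies in a block of length at least $M$. With $r=\lfloor M/2\rfloor$, this block contains $(j,j+r]$ or $(j-r,j]$. So one of $|d_j|$ and $|d_{j\pm r}|$ is at least $[(1-\rho)r-B_0-1]/2$. For sufficiently large $C_0$, Eq. (C2) gives

$$\|\mathbb 1(n_j\ge M)\psi(t')\|\le\lambda^{20}\qquad\text{for all }j\text{ and all }t'\le t .\tag{C4}$$

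**Pinning.** Let $E$ be the set of configurations that are intact on $I$ and have $d_y=0$ for all $y\in[j_i-4,j_i+3]$, $i=1,2$. We show that $E$ is invariant under the moves (B2). These moves preserve the conditions on $d_y$.

Consider first a move centered outside $[j_1,j_2]$. Within $I$, it can change only the two outermost sites at one end, say $j_1-1$ and $j_1$. By Lemma 1(b), these sites are not defective, and Gauss's law holds at $j_1$ before and after the move. They enter no other constraint in $I$, so the configuration stays intact.

Now consider a move centered in $[j_1,j_2]$. All occupations in $I$ are at most two. Equation (B2) thus allows only the starting triples $101$, $020$, $212$ around a gauge site, and $121$, $202$, $220$, $022$ around a matter site. We rule out all but the first two.

- The triples $212$ and $121$ consist of illegal occupations. They would have been present initially, which is excluded.
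- In an intact configuration no gauge site has lost atoms. Conservation of $G_j$ then forces both neighbors of a matter defect to keep their initial occupations, which are 0 or 1. This excludes $220$ and $022$.
- The triple $202$ has $G_j=1$ and two nondefective gauge sites. This forces $n_j^0=2$, but an intact MI has $n_j=2$.

The remaining move $101\leftrightarrow020$ involves no defective site, by the second observation. It keeps the occupations legal and conserves every $G_j$. Hence $E$ is invariant, and so is its complement.

Apply Eq. (C1) with $Q$ the complement of $E$. Terms that meet $I$ contribute at most $g|I|$ to the integrand. Any other term must change one of at most sixteen vanishing $d_y$. By Eq. (C3) with $k=1$, these terms contribute at most $16C_1Bg$. Therefore

$$\varepsilon_I(t)\le C(B+|I|)^2\Gamma^2,$$

which is Eq. (5) for the truncated chain.

## Appendix D: Removal of the cutoff

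We follow the strategy of moment bounds and truncation developed for bosonic light cones [16]. Let $\Omega$ be the set of sites within distance $\ell=\lceil\lambda^{-8}\rceil$ of $I$. Recall that $t\le\lambda^{-4}$.

**A large cutoff in $\Omega$.** Fix $j$, and put $\gamma_i=e^{-\lambda^3|i-j|}$ and $\mathcal N=1+\sum_i\gamma_in_i$. A hop across the bond $(i,i+1)$ conserves $N_i=n_i+n_{i+1}$ and has a matrix element of modulus at most $\lambda N_i$. It changes $\mathcal N^q$ by at most $C_q\lambda^3\gamma_i\mathcal N^{q-1}$, evaluated either before or after the hop. Using $2|\psi_n\psi_{n'}|\le|\psi_n|^2+|\psi_{n'}|^2$ and $\sum_i\gamma_iN_i\le C\mathcal N$, we find for the untruncated evolution

$$\Big|\frac d{dt}\langle\mathcal N^q\rangle\Big|\le C_q\lambda^4\langle\mathcal N^q\rangle .$$

Initially $\mathcal N\le C\lambda^{-3}$, so $\langle n_j^q\rangle\le C_q\lambda^{-3q}$ throughout. With $M_1=\lceil\lambda^{-4}\rceil$ and $q=48$, Markov's inequality gives $\|N_i\mathbb 1(N_i\ge M_1)\psi\|\le C\lambda^{20}$. By Duhamel's formula, truncating the hopping inside $\Omega$ at $M_1$ changes the state by at most $Ct|\Omega|\lambda^{21}\le C\lambda^9$.

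**Decoupling the exterior.** At each end of $\Omega$ that is not an end of the chain, delete the outermost bond. Treat $I$ as one site. Likewise, treat each such end site together with everything beyond it as one site. In the interaction picture of all on-site terms, the remaining couplings have norm at most $2\lambda M_1$. The Lieb–Robinson iteration [17] bounds the change of $\varepsilon_I$ by

$$C\lambda M_1t\sum_{q\ge\ell-2}\frac{(C\lambda M_1t)^q}{q!}.$$

Since $\lambda M_1t\le2\lambda\ell$, this is at most $Ce^{-\ell}$ for small $\lambda$.

The initial state of the decoupled inner chain obeys Eq. (3) for all intervals. The blocks of $n^0$ near $I$ have length $O(B)\ll\ell$, and deleting distant atoms causes no new firings. Thus $j_1$ and $j_2$ remain clean, and Appendix C applies to the inner chain with cutoff $M$.

**Lowering the cutoff.** On states with all $n_j\le M$, the hopping operators with cutoffs $M$ and $M_1$ differ only where some $n_j=M$. By Eq. (C4) and Duhamel's formula, the two evolved states differ by at most $Ct|\Omega|\lambda M\lambda^{20}\le C\lambda^8$.

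Together, the three steps change $\varepsilon_I$ by $O(\lambda^8)$. This completes the proof of Theorem 1. ∎

## Appendix E: Proof of Theorem 2

At fixed $N$ the Hilbert space is finite dimensional, and we take $M$ to be the total atom number. Error constants in this appendix may depend on $N$, $T_0$, $\tau$ and the final parameters.

**The ramp.** By Lemma 3, step 1 is generated by $H_0+\lambda^2Z$ up to an error $O(\lambda)$ in the state. As shown in Appendix C, this evolution stays among the configurations reached from $n^0$ by $101\leftrightarrow020$. On them, up to a scalar,

$$\lambda^{-2}(H_0+\lambda^2Z)=(m/\lambda^2)N_{\rm m}+\kappa^2Z^*+O(\lambda^2),$$

where $Z^*$ is $Z$ at $U=2\delta$ and $\kappa=1$.

Each move has the matrix element $\sqrt2\,[(\delta-\Delta)^{-1}+(\delta+\Delta)^{-1}]$ in $Z^*$. Conjugation by $(-1)^D$ makes all of these negative. By the Perron–Frobenius theorem, the ground state is then nondegenerate for $\kappa>0$.

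At the start, the unique ground state is $|n^0\rangle$. At the end, it is the unique configuration with $N_{\rm m}=0$, namely $|0\rangle$. The gap therefore never closes, and the adiabatic theorem [18] shows that step 1 prepares $|0\rangle$ as $T_0\to\infty$. Step 2 contributes only a phase.

**The hold.** Under Eq. (6), the construction of Appendix B can remove every off-diagonal term through third order. Switching on $J$ therefore changes a Fock state only by a phase and $O(\lambda)$. For constant $J$, one further order gives

$$e^SHe^{-S}=H_0+\lambda^2Z_2+\lambda^4Z_4+O(\lambda^5),\qquad S=O(\lambda).$$

Here $Z_2$ is diagonal, and $Z_4$ consists of connected four-hop terms that conserve $D$, $N_{\rm m}$ and $P$. Over the hold, the remainder contributes $O(\lambda)$. The potential of Sec. V simply adds to $\lambda^4Z_4$.

If all atoms occupy one sublattice, conservation of $N_{\rm m}$ keeps them there. Because $P$ is also conserved, a nontrivial four-hop process must carry one atom two sites to the left and another two sites to the right. Connectedness leaves only $(a,b,c)\leftrightarrow(a+1,b-2,c+1)$ on consecutive sites of the occupied sublattice. Conservation of $D$ requires $a+c=2b-3$. Starting from occupations at most two, the only moves are therefore

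$$(0,2,1)\leftrightarrow(1,0,2),\qquad(1,2,0)\leftrightarrow(2,0,1).\tag{E1}$$

From $|0\rangle$ they generate exactly the chain of states $|x\rangle$ with $|x|<N$.

All these states have the same number of gauge sites with each occupation, so $Z_2$ takes a common value $z_2$ on them. Their $Z_4$ elements are then given by ordinary degenerate perturbation theory,

$$Z_4=T\mathcal RT\mathcal RT\mathcal RT-z_2\,T\mathcal R^2T,$$

where $\mathcal R=(E_0-H_0)^{-1}$ is the reduced resolvent at their common energy $E_0$.

**Hopping amplitudes.** Consider $00201\to10002$ on five consecutive lattice sites. Let $E_{pq}$ be the energy, relative to $E_0$, after $p$ hops to the left and $q$ hops to the right. Then

$$E_{10}=E_{21}=\delta-U-\Delta,\qquad E_{01}=\delta-U+\Delta,\qquad E_{12}=\delta+\Delta,$$

$$E_{20}=-U-2\Delta,\qquad E_{11}=2\delta-U,\qquad E_{02}=2\Delta .$$

Each of the six orderings carries the Bose factor 2, so

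$$w_-=-2\left[\frac1{E_{10}E_{20}E_{21}}+\frac1{E_{11}}\Big(\frac1{E_{10}}+\frac1{E_{01}}\Big)\Big(\frac1{E_{21}}+\frac1{E_{12}}\Big)+\frac1{E_{01}E_{02}E_{12}}\right].$$

Using $E_{21}+E_{12}=E_{11}$ and writing $y=U-\delta$, this becomes

$$w_-=\frac2{(y+\Delta)^2}\left[\frac1{U+2\Delta}+\frac{y-\Delta}{2\Delta(\delta+\Delta)}\right]=\frac{U}{\Delta(U+2\Delta)(\delta+\Delta)(y+\Delta)} .$$

Reflection, $\Delta\to-\Delta$, gives $w_+$.

**Diagonal entries.** Contributions that involve a single gauge site sum to the same constant in every $|x\rangle$. The others use both bonds of an empty matter site between gauge occupations $a$ and $c$.

Put $e_{\rm L}=\delta+\Delta-U(a-1)$ and $e_{\rm R}=\delta-\Delta-U(c-1)$. The intermediate states $(a-1,0,c+1)$, $(a+1,0,c-1)$ and $(a-1,2,c-1)$, followed by the $z_2$ term, contribute

$$\begin{aligned}F(a,c)={}&-\frac{a(c+1)}{e_{\rm L}^2[U(c-a+1)+2\Delta]}-\frac{c(a+1)}{e_{\rm R}^2[U(a-c+1)-2\Delta]}\\&-\frac{2ac\,(e_{\rm L}+e_{\rm R})^2}{e_{\rm L}^2e_{\rm R}^2(e_{\rm L}+e_{\rm R}+U)}+\frac{ac\,(e_{\rm L}+e_{\rm R})}{e_{\rm L}^2e_{\rm R}^2}.\end{aligned}\tag{E2}$$

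Let $v_{ac}=F(a,c)-F(a,0)-F(0,c)$. The subtracted parts again sum to a constant, because the outermost gauge sites always hold doublons. Reading off the adjacent occupied gauge sites of $|x\rangle$ gives

$$V_0=v_{21}+v_{12},\qquad V_-=v_{21}+v_{22},\qquad V_+=v_{12}+v_{22}.\tag{E3}$$

Finally, expand the evolution in the off-diagonal part of $h$. Paths that reach the ends of the chain contribute at most $\sum_{q\ge N-1}(C\tau)^q/q!$, with $C$ independent of $N$ and of the diagonal entries. Letting $N\to\infty$ proves part (a).

The same argument applies to the matter pattern $\cdots1\,1\,0\,2\,1\,1\cdots$, with $\delta\to-\delta$. Only the first move in Eq. (E1) occurs, and it translates the pair. The diagonal is constant away from the ends, which gives the Bessel law of Sec. IV B.

**Long times.** A diagonal unitary makes both hopping amplitudes positive. Eliminating the two half-lines gives $\mathcal G(z)=\langle0|(z-h)^{-1}|0\rangle=1/\Phi(z)$, where

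$$\Phi(z)=z-V_0-\Sigma_+(z)-\Sigma_-(z),\qquad\Sigma_\pm(z)=\tfrac12\Big[z-V_\pm-\sqrt{(z-V_\pm)^2-4w_\pm^2}\Big],$$

and $\Sigma_\pm\to0$ at infinity. Inside the bands $|E-V_\pm|<2|w_\pm|$, the function $\Phi(E+i0)$ has a positive imaginary part. On each interval outside them it is real and strictly increasing. The spectral measure of $|0\rangle$ thus consists of finitely many atoms and an absolutely continuous part. The point part stays localized and contributes zero velocity.

The Kato–Rosenblum theorem [18] states that wave operators exist and are complete for trace-class perturbations. Since $h$ is a finite-rank perturbation of two decoupled half-lines, the continuous part approaches a free wave packet on each of them.

To find these packets, expand in the modes $\sqrt{2/\pi}\,\sin(q|x|)$, which have energies $E_\pm(q)=V_\pm+2|w_\pm|\cos q$. By Duhamel's formula, the interaction-picture amplitude of such a mode is

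$$-i|w_\pm|\sqrt{2/\pi}\,\sin q\int_0^\tau e^{iE_\pm(q)\tau'}\langle0|e^{-ih\tau'}|0\rangle\,d\tau'.$$

Its Abel limit yields the outgoing densities

$$p_\pm(q)=\frac2\pi\,w_\pm^2\sin^2q\;\big|\mathcal G(E_\pm(q)+i0)\big|^2>0,\qquad0<q<\pi .\tag{E4}$$

By odd extension to $\mathbb Z$, the free mode $q$ has the asymptotic velocity $\pm2|w_\pm|\sin q$. This proves part (b). The escape probability is $\int_0^\pi(p_++p_-)\,dq$.

For part (c), let $\Delta/\delta\to0$ at fixed $m/\Delta$, and measure $h$ in units of $1/(\delta^2\Delta)$. Equations (7) and (E2) give

$$|w_\pm|\to1,\qquad v_{12}\to\tfrac52,\qquad v_{21}\to-\tfrac52,\qquad v_{22}\to-\xi,\qquad\xi=16\Delta/m .$$

After a shift by $\xi$, the bands are $\pm[\frac12,\frac92]$ and $V_0=\xi$. At the band edges,

$$\Phi(-\tfrac92)=-\tfrac{3\sqrt5}2-\xi,\qquad\Phi(\pm\tfrac12)=\pm\tfrac{\sqrt5}2-\xi,\qquad\Phi(\tfrac92)=\tfrac{3\sqrt5}2-\xi .$$

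For $\sqrt5/2<\xi<3\sqrt5/2$, only the last of these values is positive, and the others are negative. By monotonicity, $\Phi$ then has no real zero, so the spectral measure has no atom. The strict inequalities persist for small $\Delta/\delta$, which proves part (c). ∎
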